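\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{xcolor}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cemph}[1]{\emph{\color{red}#1}}
\newcommand\R{\mathbb{R}}
\newcommand\B{\mathbb{B}}
\newcommand\E{\mathbb{E}}
\newcommand\CJ{\mathcal{J}}
\newcommand\CN{\mathcal{N}}
\newcommand\CW{\mathcal{W}}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title{Optimal exponents in the homogeneity problem\\ for convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand\thefootnote{}
\footnotetext{2020 \textit{Mathematics Subject Classification.} Primary 52A23; Secondary 46B07, 46B20, 52A21.}
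\footnotetext{\textit{Key words and phrases.} Banach--Mazur distance, Homogeneous space problem, Ader decomposition, Projections, Saturation.}}

\begin{abstract}
The finite-dimensional version of Banach's homogeneous space problem asks how far a convex body in $\R^n$ can be from an ellipsoid if its projections of dimension $\lfloor \alpha n \rfloor$ have pairwise Banach--Mazur distances at most $t$. For symmetric bodies, Mankiewicz and Tomczak-Jaegermann obtained in 1991 the upper bounds $C(\alpha) t^{3/2}$ for $\alpha < \frac23$ and $C(\alpha) t^2$ for $\alpha > \frac23$. We prove that both exponents are optimal, so that the answer really jumps at $\alpha = \frac23$, and that both bounds remain true without symmetry. The upper bounds rest on a random sampling of the Ader decomposition of a general convex body. The matching examples are built from a random norm whose large subspaces all contain complemented copies of every small space within a prescribed distance of Euclidean space.
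\end{abstract}

\section{Introduction and Results}

Ellipsoids can be recognized in many ways from their sections and projections. Each such characterization raises a quantitative question: if its hypothesis holds only up to a factor $t$, how far from an ellipsoid can the body be? The purpose of this paper is to find the exact order of growth in $t$ for one of the oldest of these hypotheses, namely that all projections of a given dimension look alike.

A \cemph{convex body} $K \subseteq \R^n$ is a compact convex set with interior points, and it is \cemph{origin-symmetric} if $K=-K$. We write $|\cdot|$ for the \cemph{Euclidean norm}, $\B^n$ for its unit ball, and $\pi_U$ for the \cemph{orthogonal projection} onto a linear subspace $U$. The \cemph{Banach--Mazur distance} $d_{BM}(K,L)$ of two convex bodies of equal dimension is the least $\rho \geq 1$ such that some affine image of $L$ contains $K$ and lies in a translate of $\rho K$. For $1 \leq k \leq n$ we put
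\[
 \Delta_k(K) = \sup \{ d_{BM}(\pi_U(K),\pi_V(K)) : \dim(U) = \dim(V) = k \}.
\]
This is an affine invariant, since the bodies $\pi_U(K)$ are, up to linear equivalence, the images of $K$ under all linear maps onto $\R^k$. The \cemph{support function} $h_K$ restricts on $U$ to that of $\pi_U(K)$. For origin-symmetric $K$, the inequality $\Delta_k(K) \leq t$ therefore says that all $k$-dimensional subspaces of the normed space $(\R^n,h_K)$ are $t$-isomorphic to each other.

The subject goes back to two questions of Banach \cite{banach}. The isometric one asks whether $\Delta_k(K)=1$ for some $2 \leq k < n$ forces an origin-symmetric $K$ to be an ellipsoid, which Gromov \cite{gromov} confirmed in particular for $k \leq n-2$. The isomorphic one asks whether an infinite-dimensional Banach space isomorphic to all of its infinite-dimensional closed subspaces is isomorphic to $\ell_2$. It was answered affirmatively by the work of Gowers \cite{gowers} and of Komorowski and Tomczak-Jaegermann \cite{kt}. The finite-dimensional isomorphic problem, raised by V.~Milman, is to bound $d_{BM}(K,\B^n)$ in terms of $\Delta_k(K)$ when $k$ is a fixed proportion of $n$. Bourgain \cite{bourgain} found such a bound for small proportions, and Mankiewicz and Tomczak-Jaegermann \cite{mt} proved the following.

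\begin{theorem}[Mankiewicz, Tomczak-Jaegermann]
\label{thm:mt}
Let $\alpha \in (0,1)$, let $k = \lfloor \alpha n \rfloor \geq 1$, and let $K \subseteq \R^n$ be an origin-symmetric convex body with $\Delta_k(K) \leq t$. Then $d_{BM}(K,\B^n)$ is at most $C(\alpha) t^{3/2}$ if $\alpha < \frac23$, and at most $C(\alpha) t^2$ if $\alpha > \frac23$.
\end{theorem}

We refer to \cite{mtgafa,mthandbook} for the later development of the method. The exponents in Theorem~\ref{thm:mt}, and even more the break at $\frac23$, look like by-products of a proof. The obvious examples, such as the sum of a fixed normed space with a large Euclidean space, give only linear growth in $t$, and we are not aware of any earlier example with faster growth. Moreover, the theorem does not pass to general convex bodies by symmetrization. A simplex $K$ has distance $n$ to $\B^n$, while its \cemph{difference body} $K-K$ has distance at most $\sqrt n$.

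Our two main results settle the order of growth for every $\alpha \neq \frac23$, with or without symmetry. The first shows that neither exponent can be lowered.

\begin{theorem}
\label{thm:lower}
For every $\alpha \in (0,1)$ there is $c(\alpha)>0$ with the following property. If $t \geq 1$ and $n$ is sufficiently large in terms of $\alpha$ and $t$, then there is an origin-symmetric convex body $K \subseteq \R^n$ with $\Delta_{\lfloor \alpha n \rfloor}(K) \leq t$ and
\[
 d_{BM}(K,\B^n) \geq
 \begin{cases}
  c(\alpha)\, t^{3/2}, & \text{if } \alpha \leq \frac23, \\
  c(\alpha)\, t^{2}, & \text{if } \alpha > \frac23.
 \end{cases}
\]
\end{theorem}

The second shows that non-symmetric bodies behave no worse. Its proof does not use Theorem~\ref{thm:mt}.

\begin{theorem}
\label{thm:upper}
For every $\alpha \in (0,1)$ there is $C(\alpha)>0$ with the following property. If $k = \lfloor \alpha n \rfloor \geq 1$ and $K \subseteq \R^n$ is any convex body with $\Delta_k(K) \leq t$, then
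\[
 d_{BM}(K,\B^n) \leq
 \begin{cases}
  C(\alpha)\, t^{3/2}, & \text{if } \alpha < \frac23, \\
  C(\alpha)\, t^{2}, & \text{if } \alpha \geq \frac23.
 \end{cases}
\]
\end{theorem}

At the single value $\alpha = \frac23$ the two theorems do not match, and we do not determine the order there.

To prove Theorem~\ref{thm:upper}, we compare a projection that is far from an ellipsoid with one that is close to an ellipsoid. The tool for finding the former is the description of distance ellipsoids by contact points. It originates with Ader \cite{ader} and was established by Grundbacher and Kobos, first for symmetric bodies \cite{gk1} and then in general \cite[Theorem~1.5]{gk2}. We state it with the weights normalized to probabilities, writing $\bd(K)$ for the \cemph{boundary} of $K$.

\begin{theorem}[Grundbacher, Kobos]
\label{thm:ader}
Let $K \subseteq \R^n$ be a convex body with $\B^n \subseteq K \subseteq D\B^n + d$, where $D \geq 1$ and $d \in \R^n$. Then $d_{BM}(K,\B^n) = D$ if and only if there are random unit vectors $y$ and $z$, each taking finitely many values, such that $y \in \bd(K)$, $d + Dz \in \bd(K)$, and
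\[
 \E\, yy^T = \E\, zz^T
 \quad \text{and} \quad
 \E\, y = \E\, z = 0.
\]
\end{theorem}

These identities are called an \cemph{Ader decomposition}. In \cite[Theorem~6.3]{gk2}, they are used to show that projecting onto a subspace that carries the whole decomposition preserves the distance to the ball. We show that a random sample of $k$ inner contact points already preserves a definite part of this distance.

\begin{theorem}
\label{thm:far}
There is an absolute constant $C$ such that for every convex body $K \subseteq \R^n$ and every $1 \leq k \leq n$, some $k$-dimensional subspace $U$ satisfies
\[
 d_{BM}(K,\B^n) \leq C \left( \frac nk \right)^{3/2} d_{BM}(\pi_U(K),\B^k).
\]
\end{theorem}

For symmetric bodies, estimates of this type are classical (see \cite{flm,tomczak}). The new difficulty is that the centers of the distance ellipsoids may move after projecting. It is resolved in Section~\ref{sec:far} by means of the balancing conditions $\E\, y = \E\, z = 0$.

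In Section~\ref{sec:close}, we find a projection close to an ellipsoid and complete the proof of Theorem~\ref{thm:upper}. That step follows the strategy of \cite{bourgain,mt}, which is based on Gluskin's random polytopes \cite{gluskin}.

Theorem~\ref{thm:far} also indicates how examples with superlinear growth have to look. One of their projections retains the distance of the body up to a constant, so none of their projections can be close to an ellipsoid. We arrange this in Section~\ref{sec:saturation} by adapting the saturation method of Szarek and Tomczak-Jaegermann \cite{st} to norms at a prescribed, dimension-free distance from the Euclidean norm. Theorem~\ref{thm:lower} is then proved in Section~\ref{sec:construction} by writing down an isomorphism between any two subspaces.

\section{Projections Far from the Euclidean Ball}
\label{sec:far}

This section is devoted to Theorem~\ref{thm:far}. Throughout it, we assume that $\B^n \subseteq K \subseteq D\B^n+d$ with $D = d_{BM}(K,\B^n)$. We take $y$ and $z$ from Theorem~\ref{thm:ader} and put
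\[
 A = \E\, yy^T = \E\, zz^T,
\]
so that $\tr(A)=1$. A hyperplane supporting $K$ at $y$ also supports $\B^n$, whence $h_K(y)=1$. Let $y^1,\ldots,y^k$ be independent copies of $y$.

The sample satisfies neither the matrix identity nor the balancing condition, and we need a substitute for each. We begin with the matrix identity. Here, $\preceq$ denotes the \cemph{positive semi-definite order}.

\begin{lemma}
\label{lem:matrix}
With probability at least $\frac23$, there are vectors $u^1,\ldots,u^k \in \R^n$ with
\[
 \frac1k \sum_{i=1}^k |y^i-u^i|^2 \leq \frac1{16}
 \quad \text{and} \quad
 \frac1k \sum_{i=1}^k u^i (u^i)^T \preceq \frac{96n}{k} A.
\]
\end{lemma}
\begin{proof}
All values of $y$ lie in the range of $A$. We work in this subspace, where $A$ is invertible. Put $x^i = A^{-1/2}y^i$ and $H = \frac1k \sum_{i=1}^k x^i (x^i)^T$. Then $\E\, x^i(x^i)^T$ is the identity, and
\[
 \tr(AH^2) = \frac1{k^2} \sum_{i,j=1}^k \tr \big( A x^i (x^i)^T x^j (x^j)^T \big).
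\]
A summand with $i \neq j$ has expectation $\tr(A)=1$. A summand with $i=j$ equals $|x^i|^2 |y^i|^2 = |x^i|^2$ and has expectation at most $n$. Thus $\E \tr(AH^2) \leq \frac{2n}k$, and with probability at least $\frac23$ we have $\tr(AH^2) \leq \frac{6n}k$.

In this event, let $\Lambda = \frac{96n}{k}$, let $P$ be the spectral projection of $H$ for the interval $[0,\Lambda]$, and set $u^i = A^{1/2}Px^i$. From $PHP \preceq \Lambda I$ and $(I-P)H(I-P) \preceq \Lambda^{-1}H^2$, we get
\[
 \frac1k \sum_{i=1}^k u^i (u^i)^T = A^{1/2} PHP A^{1/2} \preceq \Lambda A
\]
and
\[
 \frac1k \sum_{i=1}^k |y^i-u^i|^2 = \tr \big( A (I-P)H(I-P) \big) \leq \frac{\tr(AH^2)}{\Lambda} \leq \frac1{16}. \qedhere
\]
\end{proof}

The condition $\E\, y=0$ says that every point of $K$ has average distance $1$ from the hyperplanes supporting $K$ at the inner contact points. For the sample, we need a statement that holds for all points of $K$ at once. We obtain it by integrating over a shrunken copy of $K$, a device that Blum and Kalai \cite{bk} used to analyze universal portfolios.

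\begin{lemma}
\label{lem:balance}
With probability at least $\frac23$, every $c \in K$ satisfies
\[
 1 - \langle y^i,c \rangle \leq \frac{576n}{k}
\]
for at least half of the indices $i = 1,\ldots,k$.
\end{lemma}
\begin{proof}
The function $f(x) = \prod_{i=1}^k (2 - \langle y^i,x \rangle)$ is positive on $K$, and $\E f(x) = 2^k$ for every $x$ because $\E\, y=0$. Let $\theta = \frac{k}{n+k}$ and
\[
 g(c) = \prod_{i=1}^k \big( 1 + \theta (1 - \langle y^i,c \rangle) \big)
 \quad \text{for } c \in K.
\]
If $x \in \theta c + (1-\theta)K$, then $h_K(y^i)=1$ gives $1 - \langle y^i,x \rangle \geq \theta(1 - \langle y^i,c \rangle) \geq 0$, and so $f(x) \geq g(c)$. These points $x$ form a subset of $K$ of volume $(1-\theta)^n \vol(K) \geq e^{-k}\vol(K)$. Consequently,
\[
 \E \max_{c \in K} g(c) \leq \frac{e^k}{\vol(K)}\, \E \int_K f(x)\,dx = (2e)^k.
\]
With probability at least $\frac23$, we therefore have $g(c) \leq 3(2e)^k \leq 17^k$ for all $c \in K$. Every factor of $g(c)$ is at least $1$, so at least half of the factors are at most $17^2$. For these, $1 - \langle y^i,c \rangle \leq 288/\theta \leq 576 n/k$.
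\end{proof}

We can now test an arbitrary pair of ellipsoids against the sample. The \cemph{gauge function} of an origin-centered ellipsoid $E$ is denoted by $\|\cdot\|_E$.

\begin{proof}[Proof of Theorem~\ref{thm:far}]
The statement is affinely invariant, so we may use the position fixed above. Choose a sample for which the conclusions of both lemmas hold, and let $U$ be a $k$-dimensional subspace containing $y^1,\ldots,y^k$. Put $D' = d_{BM}(\pi_U(K),\B^k)$. There are an origin-centered ellipsoid $E \subseteq U$ and points $c \in K$, $d' \in U$ with
\[
 E + \pi_U(c) \subseteq \pi_U(K) \subseteq D'E + d'.
\]
The first inclusion yields $h_E(y^i) \leq 1 - \langle y^i,c \rangle$. By Lemma~\ref{lem:balance}, we have $h_E(y^i) \leq \frac{576n}k$ for all $i$ in a set $\CJ$ of at least $\frac k2$ indices.

The second inclusion and $\E\, z=0$ yield
\[
 (D')^2 \geq \E \|\pi_U(d+Dz) - d'\|_E^2
 = \|\pi_U(d)-d'\|_E^2 + D^2\, \E \|\pi_U(z)\|_E^2.
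\]
Write $\|\pi_U(x)\|_E^2 = \langle x,Sx \rangle$ with a positive semi-definite matrix $S$. Since $\E\, zz^T = A$, we have just shown that $\tr(SA) \leq (D'/D)^2$. The vectors from Lemma~\ref{lem:matrix} thus satisfy
\[
 \frac1k \sum_{i=1}^k \|\pi_U(u^i)\|_E^2 \leq \frac{96n}k \tr(SA) \leq \frac{96n}k \left( \frac{D'}D \right)^2.
\]
Using $|y^i|=1$, $y^i \in U$, and the Cauchy--Schwarz inequality, we conclude that
\begin{align*}
 \frac14
 &\leq \frac1k \sum_{i \in \CJ} \big( 1 - |y^i-u^i| \big)
 \leq \frac1k \sum_{i \in \CJ} \langle y^i,\pi_U(u^i) \rangle \\
 &\leq \frac1k \sum_{i \in \CJ} h_E(y^i) \|\pi_U(u^i)\|_E
 \leq \frac{576n}k \sqrt{\frac{96n}k}\, \frac{D'}D. \qedhere
\end{align*}
\end{proof}

\section{Projections Close to the Euclidean Ball}
\label{sec:close}

Our next aim is to show that $\Delta_k(K) \leq t$ forces some $k$-dimensional projection to lie within $C(\alpha)t$ of the ball, and even within $C(\alpha)\sqrt t$ if $\alpha<\frac23$. For symmetric bodies, this is the core of \cite{mt}. We give a complete argument that covers the general case.

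The \cemph{covering number} $\CN(K,L)$ is the least number of translates of $L$ that cover $K$. It does not increase when the same linear map is applied to both sets. We write $s_1(T) \geq s_2(T) \geq \ldots$ for the \cemph{singular values} of a matrix $T$, and $\|T\| = s_1(T)$ for its \cemph{operator norm}. If $T$ is an invertible $k \times k$ matrix and $Y$ has $k$ rows, then the max-min principle gives
\begin{equation}
\label{eq:singular}
 s_{i+j-k}(TY) \geq s_i(T)\, s_j(Y)
 \quad \text{for } i,j \leq k \text{ with } i+j>k.
\end{equation}
The first lemma collects two consequences of classical theorems. These theorems, and the standard probabilistic estimates used later, can be found in \cite{agm,pisier}.

\begin{lemma}
\label{lem:classical}
\begin{enumerate}[(i)]
\item There is an absolute constant $a>0$ such that every convex body in $\R^n$ has an affine image $K$, with the origin in its interior, for which
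\[
 \CN(K-K,\B^n) \leq e^{an}
 \quad \text{and} \quad
 \CN(\B^n,K \cap (-K)) \leq e^{an}.
\]
\item For all $a',\eta>0$ there is $c>0$ with the following property. If $K_0 \subseteq \R^N$ is an origin-symmetric convex body with $\CN(\B^N,K_0) \leq e^{a'N}$ and $1 \leq k \leq (1-\eta)N$, then $\pi_U(K_0) \supseteq c(\B^N \cap U)$ for some $k$-dimensional subspace $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), place the centroid of $K$ at the origin and let $K_0 = K \cap (-K)$. By Milman's theorem on $M$-ellipsoids, after a linear transformation both $\CN(K_0,\B^n)$ and $\CN(\B^n,K_0)$ are at most $e^{a_0n}$ for an absolute constant $a_0$. We have $\vol(K_0) \geq 2^{-n}\vol(K)$ by \cite{mp}, and $\vol(K-K) \leq 4^n\vol(K)$ by the Rogers--Shephard inequality. Hence
\[
 \CN(K-K,K_0) \leq \frac{\vol(K-K+\frac12K_0)}{\vol(\frac12K_0)} \leq 24^n,
\]
and (i) follows.

For (ii), the Brunn--Minkowski inequality shows that $\vol(\B^N \cap (K_0+x))$ is largest at $x=0$, so $\vol(\B^N \cap K_0) \geq e^{-a'N}\vol(\B^N)$. The polar body $L$ of $\B^N \cap K_0$ contains $\B^N$, and $\vol(L) \leq e^{a'N}\vol(\B^N)$ by the Blaschke--Santal\'o inequality. Under these conditions, the volume ratio theorem \cite[Chapter~6]{pisier} provides a $k$-dimensional subspace $U$ with $L \cap U \subseteq (4\pi e^{a'})^{N/(N-k)}\B^N$. Taking polars within $U$ gives the claim.
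\end{proof}

The next lemma is the usual exchange argument from the theory of optimal designs.

\begin{lemma}
\label{lem:design}
For every origin-symmetric convex body $L \subseteq \R^n$, there is a matrix $Y \in \R^{n \times 2n}$ with columns in $L$ such that $L \subseteq Y\B^{2n}$.
\end{lemma}
\begin{proof}
Choose the columns $x^1,\ldots,x^{2n} \in L$ so that $S = YY^T$ has maximal determinant. The numbers $\langle x^i,S^{-1}x^i \rangle$ add up to $n$, so one of them is at most $\frac12$. For this index, $S' = S - x^i(x^i)^T$ is positive definite with $\det(S') \geq \frac12\det(S)$. For any $x \in L$, maximality and $S' \preceq S$ now give
\[
 \det(S) \geq \det(S'+xx^T) = \det(S') \big( 1 + \langle x,(S')^{-1}x \rangle \big)
 \geq \tfrac12 \det(S) \big( 1 + \langle x,S^{-1}x \rangle \big).
\]
Thus $\langle x,S^{-1}x \rangle \leq 1$, which means that $x \in Y\B^{2n}$.
\end{proof}

We turn to the Gluskin-type estimate. For $1 \leq r \leq n$, let $G$ be a $(2n-r) \times r$ matrix with independent centered Gaussian entries of variance $\frac1n$, and consider the random $r$-dimensional subspace
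\begin{equation}
\label{eq:Z}
 Z = \{ (G\xi,-\xi) : \xi \in \R^r \} \subseteq \R^{2n}.
\end{equation}

\begin{lemma}
\label{lem:gluskin}
For all $a,\eta>0$ there is $\tau>0$ with the following property. Let $\eta n \leq r \leq k \leq n$, and let $M \subseteq \R^k$ be a compact set with $\CN(M,\B^k) \leq e^{an}$. Then, with probability at least $\frac23$, every matrix $R \in \R^{k \times 2n}$ that has its columns in $M$ and vanishes on $Z$ satisfies $s_r(R) < \tau$.
\end{lemma}
\begin{proof}
A standard Gaussian $p \times q$ matrix has expected norm at most $\sqrt p+\sqrt q$. This has two consequences. First, $\E\|G\| \leq 2$, so $\|G\| \leq 12$ with probability at least $\frac56$. Second, by the dual Sudakov inequality, the $k \times (2n-r)$ matrices of Frobenius norm at most $\sqrt{2n}$ can be covered by $e^{Cn^2}$ balls of radius $1$ in the operator norm, where $C$ is absolute. Covering $M$ by unit balls for each column separately, we obtain a fixed family $\mathcal F$ of at most $e^{(2a+C)n^2}$ matrices such that every $k \times (2n-r)$ matrix with columns in $M$ is within distance $1$ of $\mathcal F$.

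Let $\tau = 13(\tau'+1)$ with $\tau'$ to be chosen. Suppose that $\|G\| \leq 12$ and that some $R$ as in the statement has $s_r(R) \geq \tau$. Since $R$ vanishes on $Z$, it has the block form $R = (R' | R'G) = R'(I|G)$, and so $s_r(R') \geq \tau'+1$. Take $R_0 \in \mathcal F$ with $\|R'-R_0\| \leq 1$. Then $s_r(R_0) \geq \tau'$, and the columns $g^i$ of $G$ satisfy
\begin{equation}
\label{eq:columns}
 R_0 g^i \in M + 12\B^k \quad \text{for } i=1,\ldots,r.
\end{equation}

Now fix any $R_0 \in \mathcal F$ with $s_r(R_0) \geq \tau'$. If $R_0g^i$ lies in a given ball of radius $13$, then the projection of $g^i$ onto the span of the first $r$ right singular vectors of $R_0$ lies in a fixed ball of radius $13/\tau'$. This projection has density at most $(\frac n{2\pi})^{r/2}$, and $\vol(\B^r) \leq (\frac{2\pi e}r)^{r/2}$. The probability of this event is thus at most $(13\sqrt{e/\eta}/\tau')^r$. The set $M+12\B^k$ is covered by $e^{an}$ balls of radius $13$, and the $g^i$ are independent. Hence, the probability that \eqref{eq:columns} holds for some such $R_0$ is at most
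\[
 e^{(3a+C)n^2} \left( \frac{13\sqrt{e/\eta}}{\tau'} \right)^{r^2}.
\]
As $r \geq \eta n$, this is at most $\frac16$ once $\tau'$ is large in terms of $a$ and $\eta$.
\end{proof}

These three lemmas produce the projection we are looking for.

\begin{theorem}
\label{thm:close}
Let $\alpha \in (0,1)$, let $k = \lfloor \alpha n \rfloor \geq 1$, and let $K \subseteq \R^n$ be a convex body with $\Delta_k(K) \leq t$. Then some $k$-dimensional subspace $V$ satisfies $d_{BM}(\pi_V(K),\B^k) \leq C(\alpha)t$. If $\alpha<\frac23$, this bound can be replaced by $C(\alpha)\sqrt t$.
\end{theorem}
\begin{proof}
All constants in this proof depend only on $\alpha$. By John's bound $d_{BM}(\pi_V(K),\B^k) \leq k$, we may assume that $n$ is large. For a sufficiently small $\eta = \eta(\alpha)>0$, the integer $r = \lceil \eta n \rceil$ then satisfies
\begin{equation}
\label{eq:room}
 2r \leq k, \qquad k+4r \leq n, \qquad \text{and} \qquad \tfrac32k+3r \leq n \ \text{ if } \alpha<\tfrac23.
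\end{equation}
Put $K$ in the position of Lemma~\ref{lem:classical}~(i), and let $K_0 = K \cap (-K)$ and $L = K-K$. Then $K_0 \subseteq K \subseteq L$. Forming difference bodies preserves inclusions and commutes with linear maps, so $\Delta_k(L) \leq t$. Take $Y$ from Lemma~\ref{lem:design}, write $\sigma_i = s_i(Y)$, and let $W_i \subseteq \R^n$ be the span of its first $i$ left singular vectors.

For $Z$ as in \eqref{eq:Z}, choose measurably a matrix $Q_Z \in \R^{k \times n}$ with orthonormal rows that lie in $W_{k+r} \cap (YZ)^\perp$. Then $Q_ZY$ vanishes on $Z$, and $\CN(Q_ZL,\B^k) \leq e^{an}$. The row space of $Q_Z$ has codimension $r$ in $W_{k+r}$, so it meets $W_{i+r}$ in dimension at least $i$. Hence
\begin{equation}
\label{eq:interlace}
 s_i(Q_ZY) \geq \sigma_{i+r} \quad \text{for } i=1,\ldots,k.
\end{equation}
We claim that
\begin{equation}
\label{eq:sigma}
 \sigma_{3r} \leq Ct
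 \quad \text{and} \quad
 \sigma_{\lfloor k/2 \rfloor+2r} \leq C\sqrt t.
\end{equation}

For the first inequality, Lemma~\ref{lem:classical}~(ii) gives $Q \in \R^{k \times n}$ with orthonormal rows and $QL \supseteq c\B^k$. Fix a subspace $Z$ for which the conclusion of Lemma~\ref{lem:gluskin} holds with $M = QL$. Since $\Delta_k(L) \leq t$, there is an invertible matrix $T$ with $TQ_ZL \subseteq QL$ and $T^{-1}QL \subseteq tQ_ZL$. In particular, the ellipsoid $\frac ct T^{-1}\B^k$ can be covered by $e^{an}$ unit balls. Projecting onto its $r$ longest axes and comparing volumes gives $s_r(T^{-1}) \leq e^{a/\eta}t/c$. By \eqref{eq:singular} and \eqref{eq:interlace},
\[
 \tau > s_r(TQ_ZY) \geq s_{k-r+1}(T)\, s_{2r-1}(Q_ZY) \geq \frac{\sigma_{3r}}{s_r(T^{-1})},
\]
which proves the first inequality.

For the second, take independent copies $Z_1,Z_2$ of $Z$ and write $Q_i = Q_{Z_i}$. With probability at least $\frac13$, the conclusion of Lemma~\ref{lem:gluskin} holds both for $Z_1$ with $M = Q_2L$ and for $Z_2$ with $M = Q_1L$. Fix such a pair, and choose $T$ with
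\[
 TQ_1L \subseteq \sqrt t\, Q_2L
 \quad \text{and} \quad
 T^{-1}Q_2L \subseteq \sqrt t\, Q_1L.
\]
One of $s_{\lceil k/2 \rceil}(T)$ and $s_{\lceil k/2 \rceil}(T^{-1})$ is at least $1$, and by symmetry we may assume that it is the former. Applying Lemma~\ref{lem:gluskin} to $R = t^{-1/2}TQ_1Y$, we obtain
\[
 \tau\sqrt t > s_r(TQ_1Y) \geq s_{\lceil k/2 \rceil}(T)\, s_{\lfloor k/2 \rfloor+r}(Q_1Y) \geq \sigma_{\lfloor k/2 \rfloor+2r}.
\]
This establishes \eqref{eq:sigma}.

Finally, let $j = \lfloor k/2 \rfloor+2r$ if $\alpha<\frac23$, and $j=3r$ otherwise. By \eqref{eq:room}, the subspace $W = W_j^\perp$ has dimension at least $k+r$. Lemma~\ref{lem:classical}~(ii), applied to $\pi_W(K_0)$ with $a' = a/\eta$, gives a $k$-dimensional subspace $V \subseteq W$ such that
\[
 c'(\B^n \cap V) \subseteq \pi_V(K_0) \subseteq \pi_V(K) \subseteq \pi_V(Y\B^{2n}) \subseteq \sigma_j(\B^n \cap V).
\]
The theorem now follows from \eqref{eq:sigma}.
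\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $U$ from Theorem~\ref{thm:far} and $V$ from Theorem~\ref{thm:close}. Since $k \geq \frac{\alpha n}2$, the multiplicative triangle inequality gives
\[
 d_{BM}(K,\B^n) \leq C \left( \frac2\alpha \right)^{3/2} d_{BM}(\pi_U(K),\pi_V(K))\, d_{BM}(\pi_V(K),\B^k).
\]
The first distance on the right is at most $t$, and the second is bounded by Theorem~\ref{thm:close}.
\end{proof}

\section{Saturation at a Prescribed Distance}
\label{sec:saturation}

We now prepare the proof of Theorem~\ref{thm:lower}. Szarek and Tomczak-Jaegermann \cite{st} constructed normed spaces in which every large subspace contains a complemented copy of a given small space. We borrow from them the use of many randomly placed blocks and the decoupling step in the next proof. For our purpose, the norm has to stay within a given factor of the Euclidean norm, and the copies have to be compatible with the Euclidean structure.

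The following lemma contains all the randomness we need. In it, $\delta_{ij}$ is the Kronecker symbol.

\begin{lemma}
\label{lem:blocks}
Let $m,\ell \geq 1$ be integers and let $\varepsilon \in (0,1)$. Let $N$ be sufficiently large, and let $\CJ$ be the disjoint union of index sets $\CJ_1,\ldots,\CJ_\ell$ with $N^2$ elements each. Then there are matrices $P_j \in \R^{m \times N}$, $j \in \CJ$, with orthonormal rows and the following property. For every symmetric $N \times N$ matrix $M$ with $\|M\| \leq 1$ and every $\nu \in \{1,\ldots,\ell\}$, more than half of the indices $j \in \CJ_\nu$ satisfy
\begin{equation}
\label{eq:good}
 \left\| P_iMP_j^T - \delta_{ij} \frac{\tr(M)}N I \right\| \leq \varepsilon
 \quad \text{for all } i \in \CJ.
\end{equation}
\end{lemma}
\begin{proof}
The set of admissible matrices $M$ contains an $\frac\varepsilon4$-net with at most $(9/\varepsilon)^{N^2}$ elements. It suffices to prove the statement for the matrices in this net, with $\frac\varepsilon2$ in place of $\varepsilon$. Choose the $P_j$ independently from the rotation-invariant distribution, and fix $M$ and $\nu$. We say that $i$ \emph{spoils} $j$ if the left-hand side of \eqref{eq:good} exceeds $\frac\varepsilon2$.

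Let $u^1,\ldots,u^m$ be the rows of $P_j$. These vectors, as well as $(u^p \pm u^q)/\sqrt2$ for $p \neq q$, are uniformly distributed on the unit sphere. The function $u \mapsto \langle u,Mu \rangle$ is $2$-Lipschitz on the sphere and has mean $\tr(M)/N$. By concentration of measure and polarization, $j$ spoils itself with probability at most $Ce^{-cN}$, where $C,c>0$ depend only on $m$ and $\varepsilon$. For $i \neq j$ and fixed $P_i$, each entry of $P_iMP_j^T$ is the inner product of some $u^p$ with a fixed vector of length at most $1$. The same bound therefore holds for the conditional probability that $i$ spoils $j$. Put $\omega_N = \ell N^2Ce^{-cN}$, and note that $\omega_N \to 0$.

Suppose that at least half of the indices in $\CJ_\nu$ are spoiled, and select for each such $j$ an index $i(j)$ that spoils it. Color the elements of $\CJ$ red or blue by fair coin tosses. Keep a spoiled $j \in \CJ_\nu$ if it is red and $i(j)$ is either blue or equal to $j$. Each spoiled $j$ is kept with probability at least $\frac14$. Hence, there is a set $\CJ' \subseteq \CJ_\nu$ with at least $N^2/8$ elements, each of which is spoiled by itself or by an index outside $\CJ'$.

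For a fixed set $\CJ'$, condition on all $P_i$ with $i \notin \CJ'$. The events just described for the different $j \in \CJ'$ are then independent, and each has probability at most $\omega_N$. Summing over $\nu$, $M$, and $\CJ'$, we see that for large $N$ the construction fails with probability at most
\[
 \ell\, (9/\varepsilon)^{N^2}\, 2^{N^2}\, \omega_N^{N^2/8} < 1. \qedhere
\]
\end{proof}

For $b \geq 1$, let $\CW(m,b)$ be the set of norms $w$ on $\R^m$ with $|\xi| \leq w(\xi) \leq b|\xi|$ for all $\xi$. From now on, an \cemph{isometry} is a linear map that preserves the Euclidean norm.

\begin{lemma}
\label{lem:saturation}
Let $m \geq 1$ be an integer, let $b \geq 1$ and $\beta \in (0,1]$, and let $X \subseteq \R^n$ be a subspace whose dimension $N$ is sufficiently large in terms of $m$, $b$, and $\beta$. Then there is a norm $p_0 \in \CW(n,b)$ with the following properties:
\begin{enumerate}[(i)]
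\item $p_0(x) = |x|$ for all $x \in X^\perp$.
\item If $U' \subseteq U$ are subspaces of $\R^n$ with $\dim(U) - \dim(U') \leq m$ and $\dim(U' \cap X) \geq \beta N$, then for every $w \in \CW(m,b)$ there is an isometry $J \colon \R^m \to U'$ such that
\[
 p_0(J\xi) \leq 3w(\xi)
 \quad \text{and} \quad
 w(J^Tx) \leq \frac4{\sqrt\beta}\, p_0(x)
 \quad \text{for all } \xi \in \R^m,\ x \in U.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By compactness, there are $w_1,\ldots,w_\ell \in \CW(m,b)$ such that each $w \in \CW(m,b)$ satisfies $\frac12w_\nu \leq w \leq 2w_\nu$ for some $\nu$. Let $\varepsilon = \frac{\beta}{2b^2}$, assume that $N \geq m/\varepsilon$, and apply Lemma~\ref{lem:blocks} in $X$. We regard the $P_j$ as maps on $\R^n$ that vanish on $X^\perp$, and define
\[
 p_0(x) = \max \Big\{ |x|,\ \max_{1 \leq \nu \leq \ell}\, \max_{j \in \CJ_\nu} w_\nu(P_jx) \Big\}.
\]
Then $p_0 \in \CW(n,b)$, and (i) holds.

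For (ii), choose $\nu$ with $\frac12w_\nu \leq w \leq 2w_\nu$. Let $M$ and $M'$ be the compressions to $X$ of the orthogonal projections $\pi_{U'}$ and $\pi_U-\pi_{U'}$, respectively. Since $M$ is a positive semi-definite contraction that fixes $U' \cap X$, the number $\kappa = \tr(M)/N$ lies in $[\beta,1]$. Moreover, $0 \leq \tr(M') \leq m \leq \varepsilon N$. Some $j \in \CJ_\nu$ satisfies \eqref{eq:good} for both $M$ and $M'$, because more than half of the indices do so for each matrix. Put
\[
 J_0 = \kappa^{-1/2} \pi_{U'} P_j^T.
\]
By \eqref{eq:good}, we have $\|J_0^TJ_0-I\| \leq \varepsilon/\kappa \leq \frac1{2b}$. Thus $J = J_0(J_0^TJ_0)^{-1/2}$ is an isometry into $U'$, and $\|J-J_0\| \leq \frac1{2b}$ because $|1-s| \leq |1-s^2|$ for $s \geq 0$. Using \eqref{eq:good} again, we get
\[
 \| P_iJ - \delta_{ij}\sqrt\kappa\, I \| \leq \frac{\varepsilon}{\sqrt\kappa} + \frac1{2b} \leq \frac1b
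 \quad \text{for all } i \in \CJ.
\]
In the maximum defining $p_0(J\xi)$, the term with index $j$ is therefore at most $w_\nu(\xi)+|\xi| \leq 3w(\xi)$, and all other terms are at most $|\xi|$. This is the first inequality.

For the second, let $x \in U$ and write
\[
 J^Tx = \kappa^{-1/2}P_jx - \kappa^{-1/2}P_j(\pi_U-\pi_{U'})x + (J-J_0)^Tx.
\]
Since $\|P_j(\pi_U-\pi_{U'})\|^2 = \|P_jM'P_j^T\| \leq 2\varepsilon = \beta/b^2$, each of the last two summands has Euclidean norm at most $|x|/b$. It follows that
\[
 w(J^Tx) \leq \frac2{\sqrt\beta}\, w_\nu(P_jx) + 2|x| \leq \frac4{\sqrt\beta}\, p_0(x). \qedhere
\]
\end{proof}

\section{Construction of the Extremal Bodies}
\label{sec:construction}

In this last section we prove Theorem~\ref{thm:lower}. We add to the saturated norm a seminorm of small rank that is far from Euclidean. Every subspace then has a small exceptional part on which this seminorm lives. To compare two subspaces, we send the exceptional part of each to a block of the other, supplied by Lemma~\ref{lem:saturation}, that already accounts for a factor $b$ of its distortion. The size of $b$ is limited only by the cost of matching the remaining parts, and this is where $\frac23$ enters.

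\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k = \lfloor \alpha n \rfloor$. We choose the parameters
\[
 \rho = \frac{\sqrt{\beta t}}9, \qquad D = b\rho^2, \qquad m = \lfloor D^2 \rfloor,
\]
where
\[
 \begin{array}{llll}
  \beta = \frac\alpha2, & \quad b = \rho, & \quad N = n-m, & \quad \text{if } \alpha \leq \frac23, \\[4pt]
  \beta = \frac{3\alpha-2}4, & \quad b = \rho^2, & \quad N = \lfloor k/2 \rfloor-m, & \quad \text{if } \alpha > \frac23.
 \end{array}
\]
Thus $D = \rho^3$ in the first case and $D = \rho^4$ in the second. It suffices to find $K$ with $\Delta_k(K) \leq t$ and $d_{BM}(K,\B^n) \geq D/\sqrt2$. If $\rho<1$, the ball will do. We therefore assume that $\rho \geq 1$, so that $1 \leq b \leq \rho^2$. The numbers $m,b,\beta$ do not depend on $n$. For large $n$, we have in both cases
\begin{equation}
\label{eq:count}
 k > 2m
 \quad \text{and} \quad
 (k-m)+N-n \geq \beta n \geq \beta N.
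\end{equation}

Let $e^1,\ldots,e^n$ be the standard basis of $\R^n$, and put
\[
 X_0 = \lin\{e^1,\ldots,e^m\}
 \quad \text{and} \quad
 X = \lin\{e^{m+1},\ldots,e^{m+N}\}.
\]
Take $p_0$ from Lemma~\ref{lem:saturation}, and define
\[
 q(x) = D \max_{1 \leq i \leq m} |\langle x,e^i \rangle|
 \quad \text{and} \quad
 p(x) = \max\{p_0(x),q(x)\}.
\]
Let $K$ be the origin-symmetric convex body with $h_K = p$. For $x \in X_0$ we have $p_0(x) = |x| \leq q(x)$, since $\sqrt m \leq D$. Hence $\pi_{X_0}(K)$ is an $m$-dimensional cross-polytope. Projections do not increase the distance to the ball, so
\[
 d_{BM}(K,\B^n) \geq \sqrt m \geq \frac D{\sqrt2}.
\]

Now let $U$ and $V$ be $k$-dimensional subspaces. We have to show that the normed spaces $(U,p)$ and $(V,p)$ are $t$-isomorphic. Every object defined below for $U$ is also defined for $V$, with the roles of the two subspaces exchanged.

We first isolate the exceptional part. Let $S_U \colon \R^m \to U$ be an isometry whose range contains $\pi_U(X_0)$, and let $U'$ be the orthogonal complement of this range in $U$. Then $U'$ is orthogonal to $X_0$. Hence $q$ vanishes on $U'$, and $q(S_US_U^Tx) = q(x)$ for $x \in U$. The norm
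\[
 w_U(\xi) = \max \{ |\xi|,\ \rho^{-2}q(S_U\xi) \}
\]
belongs to $\CW(m,b)$, because $q(S_U\xi) \leq D|\xi| = b\rho^2|\xi|$. Using $1 \leq b \leq \rho^2$, we obtain
\begin{equation}
\label{eq:S}
 p(S_U\xi) \leq \rho^2 w_U(\xi)
 \quad \text{and} \quad
 w_U(S_U^Tx) \leq p(x)
 \quad \text{for } \xi \in \R^m,\ x \in U.
\end{equation}

Next, we place in $U$ a copy of the norm $w_V$ that comes from the other subspace. By \eqref{eq:count}, we have $\dim(U' \cap X) \geq \beta N$. Since $p = p_0$ on $U'$, Lemma~\ref{lem:saturation} gives an isometry $J_U \colon \R^m \to U'$ with
\begin{equation}
\label{eq:J}
 p(J_U\xi) \leq 3w_V(\xi)
 \quad \text{and} \quad
 w_V(J_U^Tx) \leq \frac4{\sqrt\beta}\, p(x)
 \quad \text{for } \xi \in \R^m,\ x \in U.
\end{equation}
This yields an orthogonal decomposition $U = S_U(\R^m) \oplus J_U(\R^m) \oplus U''$, where $\dim(U'') = k-2m$ and $p(x) = p_0(x) \leq b|x|$ for $x \in U''$.

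We claim that there is an invertible linear map $T_0 \colon U'' \to V''$ such that
\begin{equation}
\label{eq:T0}
 p(T_0x) \leq 2\rho|x|
 \quad \text{and} \quad
 p(T_0^{-1}y) \leq 2\rho|y|
 \quad \text{for } x \in U'',\ y \in V''.
\end{equation}
If $\alpha \leq \frac23$, then $b=\rho$ and any isometry works. If $\alpha>\frac23$, then $k-2m \geq 2N$. Choose an orthonormal basis $u^1,\ldots,u^{k-2m}$ of $U''$ whose first $N$ vectors span a subspace containing $\pi_{U''}(X)$. The remaining vectors lie in $X^\perp$, so $p$ is the Euclidean norm on their span. Choose a basis $v^1,\ldots,v^{k-2m}$ of $V''$ in the same way, and set
\[
 T_0u^i = \rho\, v^{N+i}, \quad T_0u^{N+i} = \rho^{-1}v^i \quad \text{for } i \leq N,
 \qquad T_0u^i = v^i \quad \text{for } i>2N.
\]
The component of $T_0x$ in $\lin\{v^1,\ldots,v^N\}$ has length at most $\rho^{-1}|x|$, so its $p$-norm is at most $b\rho^{-1}|x| = \rho|x|$. The rest of $T_0x$ has length at most $\rho|x|$, and this length equals its $p$-norm. The inverse of $T_0$ has the same form, which proves \eqref{eq:T0}.

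Finally, define $T \colon U \to V$ by
\[
 T = \rho\, J_VS_U^T + \rho^{-1}S_VJ_U^T + T_0\pi_{U''}.
\]
It maps the three summands of $U$ bijectively onto those of $V$, and its inverse is
\[
 T^{-1} = \rho\, J_US_V^T + \rho^{-1}S_UJ_V^T + T_0^{-1}\pi_{V''}.
\]
For $x \in U$, the estimates \eqref{eq:S}, \eqref{eq:J}, their counterparts for $V$, and \eqref{eq:T0} give
\begin{align*}
 p(Tx)
 &\leq 3\rho\, w_U(S_U^Tx) + \rho\, w_V(J_U^Tx) + 2\rho|x| \\
 &\leq \left( 3 + \frac4{\sqrt\beta} + 2 \right) \rho\, p(x)
 \leq \frac{9\rho}{\sqrt\beta}\, p(x)
 = \sqrt t\, p(x).
\end{align*}
By symmetry, $p(T^{-1}y) \leq \sqrt t\, p(y)$ for all $y \in V$. Therefore $\Delta_k(K) \leq t$, and the proof is complete.
\end{proof}

We finish by comparing the two appearances of the threshold.

\begin{remark}
For the exponent $2$, the subspace $X$ must have dimension larger than $n-k$, so that no $k$-dimensional subspace avoids it. It must also have dimension at most $\frac k2$, so that its contribution can be exchanged with a Euclidean part. These requirements are compatible only if $k>\frac23n$. In Theorem~\ref{thm:close}, on the other hand, about $\frac k2$ directions are discarded before a projection of dimension $k$ is chosen, which requires $k<\frac23n$. Both arguments need a margin proportional to $n$. For $\alpha=\frac23$ there is no such margin, and our results only place the order of growth between $t^{3/2}$ and $t^2$.
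\end{remark}

\end{document}
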